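\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tacc}{t_{\rm acc}}

\title{Expansion of a plasma slab with cooling electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-neutral expansion of a plasma slab into vacuum is studied for an electron
temperature that decreases with time. For $T_e\propto(1+at)^{-2}$ the whole flow and
the final ion spectrum are found exactly, as single integrals of Bessel-type
functions. The known isothermal solution is the case $a=0$. For any decreasing
temperature, including the one fixed by energy conservation, the flow is proved to
exist for all times without shocks. The tail of the final spectrum is exponential in
the velocity, and an exact formula for its amplitude is derived.
\end{abstract}

\section{Introduction}

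The theory of ion acceleration from laser-heated targets rests largely on the problem
of a plasma expanding into vacuum. Gurevich, Pariiskaya and Pitaevskii \cite{gpp}
solved it for a half-space with electrons of constant temperature, and Mora
\cite{mora03} described the ion front in that setting. In a slab two rarefaction waves
meet and self-similarity is lost. Ivanov and Kamchatnov \cite{ik} found this flow by
the Riemann method in the quasi-neutral approximation, again at constant temperature
(see \cite{jenssen} for a polytropic gas). Such a model needs an unlimited supply of
energy: the ions accelerate forever and have no final spectrum. In an isolated foil
the electrons cool in about the time that the waves take to cross it.

Cooling has been treated numerically \cite{mora05}, with assumed ion profiles
\cite{betti}, and by self-similar solutions \cite{ds,mb,kp}. The latter need special
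initial profiles, and the Gaussian one still underlies recent analytical work on ion
spectra \cite{mirani}. We know of no exact solution with cooling for a uniform slab.
In this Letter we obtain one for $T_e\propto(1+at)^{-2}$ with any $a\ge0$, and we prove
that it is single-valued at all times. We also treat an arbitrary decreasing
temperature. We prove that no shock forms, determine the tail of the final spectrum,
and show that a hotter history always gives a broader spectrum. These results are then
applied to the temperature determined by energy conservation.

\section{Formulation of the problem}

Cold singly charged ions of mass $m_i$ initially rest in a slab of half-width $l$ and
density $n_0$. The electrons obey the Boltzmann law with a spatially uniform
temperature $T_e(t)$, and the Debye radius is neglected, as in \cite{ik}. We measure
length in units of $l$, density in units of $n_0$, velocity in units of
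$c_0=(T_e(0)/m_i)^{1/2}$ and time in units of $l/c_0$. With $T=c^2=T_e(t)/T_e(0)$,
\begin{equation}\label{hydro}
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+c^2(t)\,\rho_x/\rho=0 .
\end{equation}
At $t=0$ we have $u=0$ and $\rho=1$ for $|x|<1$, with vacuum outside. A \emph{cooling
law} is a positive, nonincreasing, locally Lipschitz function $c(t)$ with $c(0)=1$. We
put $k=-c'/c\ge0$ and $\theta(t)=\int_0^tc\,dt'$. The law may be prescribed, or it may
be fixed by conservation of energy,
\begin{equation}\label{energy}
\nu T+\av{u^2}=\nu ,\qquad \av{f}=\tfrac12\int f\rho\,dx .
\end{equation}
Here $\nu\ge1$ is the number of electron degrees of freedom. The case $\nu=1$ is the
one-dimensional adiabatic cooling used in \cite{betti,mirani}.

Let $s=\ln\rho$, $R_\pm=u\pm cs$ and $D_\pm=\partial_t+(u\pm c)\partial_x$. Then
(\ref{hydro}) reads
\begin{equation}\label{R}
D_\pm R_\pm=\tfrac k2(R_\mp-R_\pm),
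\end{equation}
so cooling couples the two Riemann variables. We call $(u,s)$ a \emph{rarefaction
flow} if it is locally Lipschitz for $t>0$, solves (\ref{hydro}) almost everywhere,
has mass $\int\rho\,dx=2$, vanishes in the core $|x|\le1-\theta(t)$, and satisfies
\begin{equation}\label{class}
0\le\alpha_\pm\le 2/t,\qquad \alpha_\pm=\partial_xR_\pm .
\end{equation}
Such a flow has no shocks. Its characteristics form bi-Lipschitz families, so
differential relations hold along almost all of them. Integrated relations between
continuous quantities then hold along all of them.

We shall use the following \emph{positivity principle}. Suppose that bounded functions
satisfy $D_\pm h_\pm\ge a_\pm h_\pm+b_\pm h_\mp$, with bounded coefficients and
$b_\pm\ge0$. If $h_\pm\ge0$ initially, then $h_\pm\ge0$ later. This follows from
integration along characteristics and Gronwall's inequality for the negative parts.

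\section{Rarefaction flow}

To construct the flow we use Lax's argument for gradients \cite{lax}. For smooth
solutions, differentiation of (\ref{R}) gives
\begin{equation}\label{alpha}
D_\pm\alpha_\pm=-\tfrac12(\alpha_++\alpha_-)\alpha_\pm+\tfrac k2(\alpha_\mp-\alpha_\pm).
\end{equation}
Because $k\ge0$, the inequalities $\alpha_\pm\ge0$ persist. The maximum $\alpha$ of
the two functions then obeys $\alpha'\le-\alpha^2/2$, so (\ref{class}) persists too.

Take smooth cooling laws $c_n\to c$ and times $t_n\to0$. At $t=t_n$ prescribe
\[
R_-(x)=2\chi_n\big((x-1)/t_n\big),\qquad R_+(x)=-R_-(-x).
\]
Here $\chi_n(z)$ is smooth, zero for $z\le0$ and constant for large $z$, with
$0\le\chi_n'\le1$ and $\chi_n\ge\min(z-1,n)$. These data satisfy (\ref{class}). A
smooth solution of a symmetric hyperbolic system continues as long as its $C^1$ norm
is bounded \cite{majda}. By (\ref{R}) and (\ref{alpha}) the solutions are therefore
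global. They are symmetric, with $u(0,t)=0$, $s(0,t)=0$ for $t\le1$, and
$|s_t(0,t)|\le2/t$. Together with (\ref{class}) and the equations, this bounds them in
the Lipschitz norm on compact subsets of $t>0$. A subsequence converges locally
uniformly to a solution which satisfies (\ref{class}) and has the required core.

It remains to check the mass. Since $u\ge0$ for $x>0$, the mass in $0<x<X$ never
exceeds its initial value, which is at most $1+et_n+Xe^{-n}$. On the other hand, the
ion that starts from $m\in(0,1)$ rests until $t=1-m$ at least. Afterwards
$\dot x\le2x/t$, so its position is bounded uniformly in $n$. Hence the limit has mass
exactly $1$ in each half-line.

For any rarefaction flow we now label the ions by
$m=\int_{-\infty}^x\rho\,dx-1\in(-1,1)$, which is their initial position. Put
$\mu=1-|m|$, $V=1/\rho=x_m$ and $w=u_x$. In the variables $(m,t)$,
\begin{equation}\label{lagr}
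V_t=u_m=wV,\qquad u_t=-T\rho_m,\qquad D_\pm=\partial_t\pm c\rho\,\partial_m ,
\end{equation}
and $\av f=\frac12\int f\,dm$. The density vanishes as $\mu\to0$, because it is
integrable in $x$ and its logarithm is Lipschitz. An ion rests while $t\le\mu$. Since
$\alpha_\pm=w\pm c\rho_m$, condition (\ref{class}) gives
\begin{equation}\label{est}
\begin{gathered}
0\le w\le 2/t,\qquad c|\rho_m|\le\min(w,1/t),\qquad \rho\le\min\big(1,\mu/(ct)\big),\\
|u|\le L,\qquad 0\le\ln V\le2L,\qquad |x-m|\le tL,
\end{gathered}
\end{equation}
where $L=\max(0,\ln(t/\mu))$. In particular $|u_t|\le c/t$. Consequently, if
\begin{equation}\label{freeze}
\int_1^\infty c\,dt/t<\infty ,
\end{equation}
the velocities converge to final values $u_\infty(m)$, uniformly in $m$:
\begin{equation}\label{unif}
|u(m,t)-u_\infty(m)|\le\int_t^\infty c\,dt'/t' .
\end{equation}

Uniqueness follows by the relative energy method \cite{dafermos}. Let a tilde mark a
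second flow with law $\tilde c$, and put $z=V/\tilde V$. Equations (\ref{lagr}) and
integration by parts give
\begin{equation}\label{mixed}
\av{u\tilde u}'=T\av{\tilde w/z}+\tilde T\av{wz},\qquad
\av{u^2}'=2T\av w,\qquad z_t=z(w-\tilde w).
\end{equation}
The boundary terms vanish by (\ref{est}). The mean $\av z$ is finite because
$z\le\mu x_m/(\tilde ct)$. The same bound shows that the layers $\mu<t$, outside which
$z=1$, contribute $O(t)$ to it. Thus
$H=\frac12\av{(u-\tilde u)^2}+T\av{z-1-\ln z}$ tends to zero as $t\to0$, and
\[
H'=-T\av{\tilde w(z+z^{-1}-2)}+T'\av{z-1-\ln z}
+(\tilde T-T)\av{\tilde\rho_m(u-\tilde u)} .
\]
The first two terms are nonpositive. Using (\ref{est}) in the third, we get
\begin{equation}\label{stab}
\av{(u-\tilde u)^2}^{1/2}\le\sqrt{2H}\le
\int_0^t\frac{|T-\tilde T|}{\tilde c\,t'}\,dt' .
\end{equation}
Thus, \emph{every cooling law has exactly one rarefaction flow. It exists for all
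$t>0$ and depends continuously on the law.}

We need one more fact, about the characteristics $dm/dt=\pm c\rho$ traced backward from
a point $P$. Since $c\rho\le\mu/t$, they cannot reach $|m|=1$ at a positive time. Since
$c\rho\le1$, they end at $t=0$ at some feet $m_+<m_-$ in $[-1,1]$. They bound a
triangle whose left side is the $+$ characteristic. At any fixed time, inside it,
\[
R_+|_{\rm left}\le R_+\le R_-\le R_-|_{\rm right}.
\]
By (\ref{R}), the difference $\Delta$ of the outer terms obeys $|\Delta'|\le k\Delta$,
and each of them changes at a rate of at most $k\Delta/2$. So $R_\pm$ have finite
limits $R_\pm^0$ at the feet $m_\pm$, and \emph{$u$ and $s$ are bounded in the
triangle}. By (\ref{est}), $L$ is bounded there as well, and $x-m=O(t)$.

\section{Lens transform}

We now take
\begin{equation}\label{law}
c=1/\lambda,\qquad \lambda=1+at,\qquad a\ge0,
\end{equation}
and apply the projective (lens) transformation, which is familiar as a symmetry of the
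monatomic gas (see, e.g., \cite{serre}):
\[
\tau=t/\lambda,\qquad y=x/\lambda,\qquad v=\lambda u-ax,\qquad \sigma=\ln(V/\lambda).
\]
Since $\partial_\tau=\lambda^2\partial_t$, Eqs.~(\ref{lagr}) become
\begin{equation}\label{iso}
y_\tau=v,\qquad y_m=e^\sigma,\qquad (e^\sigma)_\tau=v_m,\qquad v_\tau=-(e^{-\sigma})_m .
\end{equation}
These are the isothermal equations on the interval $0<\tau<1/a$, with the converging
initial flow $\sigma=0$, $v=-am$. The quantities
\[
r_\pm=v\mp\sigma=\lambda R_\pm-ax\pm\ln\lambda
\]
are constant along the characteristics $dm/d\tau=\pm e^{-\sigma}$. For $a>0$ the edge
waves are no longer simple waves. Also, $r_\pm$ are not monotone in $m$, so they cannot
serve as global hodograph coordinates.

We therefore label the characteristics by $\zeta_\pm=m_\pm+R_\pm^0$. If a foot lies
inside the slab, then $R_\pm^0=0$. If $m_-=1$, then $R_-^0\ge0$, and if $m_+=-1$, then
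$R_+^0\le0$, because $R_\pm$ are nondecreasing in $m$ and vanish in the core. The
labels thus determine both the feet and the invariants:
\begin{equation}\label{labels}
m_+=\max(\zeta_+,-1),\quad m_-=\min(\zeta_-,1),\quad r_\pm=\zeta_\pm-(1+a)m_\pm .
\end{equation}
The labels are continuous functions of $(m,t)$, since $r_\pm$ and $m_\pm$ are. They are
nondecreasing in $m$, since characteristics of one family do not cross. At fixed $m$,
therefore, $\zeta_-$ is nondecreasing and $\zeta_+$ is nonincreasing in time.

\section{Solution by the Riemann method}

We use Riemann's method \cite{riemann} in the form based on conservation laws
\cite{sy,zh}, which does not assume that the hodograph map is invertible. Let
$(\sigma,v)$ be the state at $P$ and $(\sigma',v')$ the state at a running point. By
(\ref{iso}), the form $\omega=E\,dm-Q\,d\tau$ is closed if
\[
Q_{v'}=-e^{-\sigma'}E_{\sigma'},\qquad Q_{\sigma'}=-e^{-\sigma'}E_{v'} .
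\]
Such a $Q$ exists, with any prescribed value at $P$, if
$E_{\sigma'\sigma'}-E_{\sigma'}=E_{v'v'}$. Put
\[
p=(r_--r_-')/4,\qquad q=(r_+'-r_+)/4,
\]
so that $p+q=(\sigma-\sigma')/2$. Then $E=e^{\sigma'/2}F(p,q)$ is admissible whenever
$F_{pq}=F$. Two entire solutions of this equation are
\begin{equation}\label{AB}
B(p,q)=\sum_{j\ge0}\frac{(pq)^j}{j!^2}=I_0(2\sqrt{pq}),\qquad
A(p,q)=\sum_{i,j\ge0}{\rm sgn}(i-j)\frac{p^iq^j}{i!\,j!} .
\end{equation}
The first is the classical Riemann function. The second is the Bessel series
$\sum_{j\ge1}[(p/q)^{j/2}-(q/p)^{j/2}]I_j(2\sqrt{pq})$, and it satisfies
$A(p,0)=e^p-1$ and $A(0,q)=1-e^q$.

On the $+$ side of the triangle $q=0$, and on the $-$ side $p=0$. On these sides
$dv'=\pm d\sigma'$, and hence $dQ=\mp e^{-\sigma'}dE$. It follows that
$\omega=J_\pm d\tau$, where
\[
J_\pm=\pm e^{-\sigma'}E-Q,\qquad
\frac{dJ_\pm}{d\sigma'}=\pm e^{-\sigma'}\Big(2\frac{dE}{d\sigma'}-E\Big).
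\]
We make three choices and integrate this relation from $P$:
\[
\begin{array}{c|c|c|c|c}
E & E\text{ on the }\pm\text{ side} & Q(P) & J_\pm & f\\ \hline
e^{(\sigma+\sigma')/2}B(p,q) & e^{(\sigma+\sigma')/2} & 0 & \pm1 & \tau\\
e^{(\sigma'-\sigma)/2}A(p,q) & \pm(1-e^{(\sigma'-\sigma)/2}) & -e^{-\sigma} & e^{-\sigma'} & m\\
e^{(\sigma+\sigma')/2}A(-p,-q) & \pm(e^{\sigma'}-e^{(\sigma+\sigma')/2}) & -1 & 1\pm(v'-v) & y-v\tau
\end{array}
\]
In each case $\omega=\pm df$ on the $\pm$ side, with $f$ as in the last column. For the
third row we have used $dy=(v'\pm1)d\tau$. Now integrate $\omega$ around the triangle
cut off at a small $\tau$, and let the cut-off tend to zero. This is legitimate because
$\sigma'$ and $v'$ are bounded in the triangle. We obtain
\begin{equation}\label{stokes}
2f(P)=f(m_+,0)+f(m_-,0)+\int_{m_+}^{m_-}E\,dm' .
\end{equation}
On the base $\sigma'=0$, $v'=-am'$ and $y=m'$. Therefore
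\begin{equation}\label{sol}
\boxed{\begin{aligned}
\tau&=\frac{e^{\sigma/2}}2\int_{m_+}^{m_-}B(p,q)\,dm',\\
m&=\frac{m_++m_-}2+\frac{e^{-\sigma/2}}2\int_{m_+}^{m_-}A(p,q)\,dm',\\
y&=v\tau+\frac{m_++m_-}2+\frac{e^{\sigma/2}}2\int_{m_+}^{m_-}A(-p,-q)\,dm',
\end{aligned}}
\end{equation}
where
\[
p=\frac{r_-+am'}4,\qquad q=-\frac{r_++am'}4,\qquad
v=\frac{r_++r_-}2,\qquad \sigma=\frac{r_--r_+}2 .
\]
The physical variables are
\begin{equation}\label{phys}
t=\frac{\tau}{1-a\tau},\quad x=\frac{y}{1-a\tau},\quad
\rho=(1-a\tau)e^{-\sigma},\quad u=(1-a\tau)v+ay .
\end{equation}
Together with (\ref{labels}), these formulas express the flow through the two
parameters $\zeta_\pm$. They cover the core ($|\zeta_\pm|<1$), the two edge waves, and
the region where the waves overlap ($\zeta_+\le-1$, $\zeta_-\ge1$).

Let us find the range of the parameters. Every value $\zeta_+<1$ occurs. Indeed, values
in $(-1,1)$ occur in the core. As $m\to-1$ at fixed $t$, we have $\sigma\to\infty$ with
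$r_-$ bounded above, so $\zeta_+\to-\infty$. Along a $+$ characteristic, $\zeta_-$
starts from $m_+$ and is continuous and nondecreasing, while $\tau$ runs over $(0,1/a)$.
By (\ref{sol}), $\tau$ is a function of the labels. Hence $\zeta_-$ increases strictly
up to the first root of $\tau(\zeta_+,\zeta_-)=1/a$, or to infinity if there is no
root. Two points with equal labels coincide, again by (\ref{sol}). Thus,
\emph{formulas (\ref{labels}), (\ref{sol}) and (\ref{phys}) map this parameter domain
one-to-one onto the half-plane $t>0$ and give the rarefaction flow for the law
(\ref{law}).}

For $a>0$ condition (\ref{freeze}) holds, so $u_\infty=\lim x/t=a\lim y$. At fixed $m$
the labels are monotone in time, and they stay bounded. Suppose, for instance, that
$\zeta_-\to\infty$. Since $r_+\le a$, we would have $\sigma\to\infty$ uniformly on any
interval $[m,m_1]$ with $m_1<1$. This is impossible, because
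$\int_m^{m_1}e^\sigma dm=y(m_1)-y(m)$ stays bounded. The labels therefore converge, and
we may pass to the limit in (\ref{sol}) and in $y_m=e^\sigma$. \emph{The final velocity
spectrum is given parametrically by}
\begin{equation}\label{spec}
u_\infty=ay,\qquad \frac{dm}{du_\infty}=\frac{e^{-\sigma}}a ,
\end{equation}
\emph{on the curve $\tau=1/a$ that bounds the parameter domain.}

Identity (\ref{stokes}) does not rely on the special initial state. If $1/c$ is
piecewise linear, we can shift and rescale time on each piece and apply (\ref{stokes})
to the state already reached. The flow is then obtained by finitely many quadratures
and inversions. By (\ref{stab}), such flows approximate the flow of any cooling law on
any finite time interval.

\section{Ion spectrum for an arbitrary cooling law}

We first determine the motion of the outermost ions. Put
$b(t)=\int_0^t(1-T)\,dt'/t'$. Substitution shows that
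\[
\hat s=-1-\frac1t\Big(x-1+\int_0^tb\,dt'\Big),\qquad \hat u=-\hat s-b
\]
is a solution of (\ref{hydro}). At equal $x$ and $t$, the differences
$d_\pm=u-\hat u\pm c(s-\hat s)$ satisfy exactly
\begin{equation}\label{d}
D_\pm d_\pm=-\frac{1\mp c}{2t}(d_++d_-)+\frac k2(d_\mp-d_\pm).
\end{equation}
The head of the right wave, $x=1-\theta(t)$, is a $-$ characteristic. On it $u=s=0$,
and so $d_\pm=O(t)$.

Fix a time $t_1$ and let $P=(1-\mu,t_1)$ with $\mu$ small. Constants $C$ may depend on
$t_1$ but not on $\mu$. Along the backward $+$ characteristic, $1-m\le\mu t_1/t$ as
long as this bound is below $1$. On the head, $1-m\ge c(t_1)t$. The two curves
therefore meet at a time $t_0\le C\sqrt\mu$. Let $\Omega$ be the triangle of $P$ with
the part to the left of the head removed. In $\Omega$ the quantities $u$, $s$ and
$(x-1)/t$ are bounded, so $d_\pm$ are bounded. Let $Z(t)$ be the supremum of $|d_+|$ in
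$\Omega$ up to time $t$.

A backward $-$ characteristic stays in $\Omega$ down to $t=0$. On it, (\ref{d}) has the
form $\dot d_-=-\gamma d_--\gamma_1d_+$, with
\[
\gamma=\frac{1+c}{2t}+\frac k2,\qquad |\gamma_1|\le\gamma,\qquad \int_0\gamma\,dt=\infty .
\]
Hence $|d_-|\le Z(t)$. A backward $+$ characteristic reaches the head no later than
$t_0$, and the coefficients of the equation for $d_+$ are bounded. Hence
$Z(t)\le Ct_0+C\int_0^tZ\,dt'$, and Gronwall's inequality gives $d_\pm(P)=O(\sqrt\mu)$.
The same bound holds at all points to the right of $P$, so
$\mu=\int_x^\infty\rho\,dx=t_1e^{\hat s}[1+O(\sqrt\mu)]$. Therefore
\[
u(1-\mu,t_1)=\ln(t_1/\mu)-b(t_1)+O(\sqrt\mu).
\]
Under condition (\ref{freeze}), the uniform estimate (\ref{unif}) allows us to let
first $\mu\to0$ and then $t_1\to\infty$. Let $N(u)$ be the number of ions with final
velocity above $u$, in units of $n_0l$. Then, \emph{for every cooling law satisfying
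(\ref{freeze}),}
\begin{equation}\label{tail}
\boxed{\begin{gathered}
N(u)\sim\tacc\,e^{-u}\qquad(u\to\infty),\\
\ln\tacc=\int_0^1\frac{T-1}t\,dt+\int_1^\infty\frac Tt\,dt=-\int_0^\infty T'(t)\ln t\,dt .
\end{gathered}}
\end{equation}
The slope of the tail is set by the initial temperature alone. Its amplitude is that of
the isothermal wave stopped at the time $\tacc$, which is the geometric mean of the
times at which the electrons lose their energy. Stopping the isothermal solution at a
fitted acceleration time is common practice \cite{fuchs}. For the quasi-neutral tail,
(\ref{tail}) justifies this rule and determines the time.

The whole spectrum obeys a comparison principle, of the kind known for linear
hyperbolic equations \cite{pw}. Let $\tilde c\ge c$, and put
$g=\int_m^1(\tilde x-x)\,dm'$. By (\ref{lagr}), $g_{tt}=\tilde T\tilde\rho-T\rho$ and
$g_{mm}=V-\tilde V$. Consequently
\[
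h\equiv g_{tt}-T\rho^2g_{mm}
=(\tilde T-T)\tilde\rho+T(\tilde\rho-\rho)^2/\tilde\rho\ge0 .
\]
Since $D_\pm\ln(c\rho)=-(k+\alpha_\mp)$, the functions $g_\pm=g_t\mp c\rho g_m$ satisfy
\[
D_\pm g_\pm=h+\tfrac12(k+\alpha_\mp)(g_\mp-g_\pm).
\]
By (\ref{est}), $|g_\pm|\le Ct$ uniformly in $m$. We apply the positivity principle to
$g_\pm+C\varepsilon$ for $t\ge\varepsilon$ and let $\varepsilon\to0$. This gives
$g_\pm\ge0$, and so $g_t\ge0$:
\[
\int_m^1\tilde u\,dm'\ge\int_m^1u\,dm' .
\]
Both velocities are nondecreasing in $m$ and have zero mean. By the
Hardy--Littlewood--P\'olya theorem \cite{hlp}, the last inequality is then equivalent
to the following statement. \emph{If $\tilde T\ge T$ at all times, then at every time}
\begin{equation}\label{comp}
\av{\Phi(\tilde u)}\ge\av{\Phi(u)}\quad\text{\emph{for all convex} }\Phi .
\end{equation}
By (\ref{unif}), this also holds for the final spectra when both laws satisfy
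(\ref{freeze}).

\section{Self-consistent cooling}

Put $S=\av{\ln V}$. Then $S'=\av w$ lies in $[0,2]$, because $0\le w\le2/t$ and $w=0$
for $\mu>t$. By (\ref{mixed}), the energy balance (\ref{energy}) is equivalent to
\begin{equation}\label{fix}
c=e^{-S/\nu}.
\end{equation}
On an interval $[0,t_1]$, the laws with $0\le-c'\le2c/\nu$ form a convex set which is
compact in the uniform norm. The right-hand side of (\ref{fix}) maps this set into
itself. To see that the map is continuous, put $\delta=S-\tilde S=\av{\ln z}$. Jensen's
inequality gives $\av{z-1-\ln z}\ge e^\delta-1-\delta$, so (\ref{stab}) controls
$\delta$. Schauder's theorem now yields a solution of (\ref{fix}).

Suppose that two flows satisfy (\ref{energy}). Then $T=\tilde Te^{-2\delta/\nu}$ and
$\delta\le\av{z-1}$, whence
\[
K\equiv\av{\tilde u^2-u\tilde u}+\tilde T\av{z-1}
=\tfrac12\av{(u-\tilde u)^2}+\tfrac\nu2(T-\tilde T)+\tilde T\av{z-1}
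\ge\tfrac12\av{(u-\tilde u)^2}.
\]
From (\ref{mixed}) and $T/z+\tilde Tz\ge2c\tilde c$ we find
\[
K'=\av{\tilde w(2\tilde T-T/z-\tilde Tz)}-\frac2\nu\tilde T\av{\tilde w}\av{z-1}
\le2\tilde T\av{\tilde w}\Big(1-e^{-\delta/\nu}-\frac\delta\nu\Big)\le0 .
\]
As $K\to0$ for $t\to0$, the two flows coincide. Since $t_1$ was arbitrary, the solution
is global.

Next we use the virial relation $\av{xu_t}=-T\av{x\rho_m}=T$. For
$Y=\av{(x-tu)^2}+\nu t^2T$ it gives
\[
Y'=2(\nu-1)tT\le2(1-1/\nu)Y/t .
\]
Hence $T=O(t^{-2/\nu})$, and (\ref{freeze}) holds. Thus, \emph{for every $\nu\ge1$
there is exactly one rarefaction flow that conserves energy. Its final spectrum exists,
has $\av{u_\infty^2}=\nu$, and has the tail (\ref{tail}).} In particular, the slab does
not approach the Gaussian spectrum of the self-similar solution.

For $\nu=1$ the temperature can be enclosed explicitly. Here
$\av{x^2}''=2\av{u^2}+2T=2$, so $\av{x^2}=t^2+1/3$ and $\av{xu}=t$. The Cauchy--Schwarz
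inequality gives $t^2\le(t^2+1/3)(1-T)$. The entropy of the probability density
$\rho/2$ is $S+\ln2$, and it cannot exceed the Gaussian value
$\frac12\ln(2\pi e\av{x^2})$. Since $T=e^{-2S}$, we conclude that
\begin{equation}\label{Tb}
\frac{6}{\pi e}\,\frac1{1+3t^2}\le T\le\frac1{1+3t^2},\qquad \frac6{\pi e}\approx0.70 .
\end{equation}
The bound $S'\le2$ gives also $T\ge e^{-4t}$. For $t\le1$ the core is still present,
so $S'\ge c\av{|\rho_m|}\ge c$, which means that $(1/c)'\ge1$. We use these two facts
for $t\le1/10$ and $t\le1$ respectively, and (\ref{Tb}) at later times. This yields
\begin{equation}\label{bracket}
(1+9t/4)^{-2}\le T\le(1+t)^{-2}\qquad\text{for all }t\ge0 .
\end{equation}
By (\ref{comp}), \emph{every convex moment of the self-consistent spectrum lies between
those of the exact solutions (\ref{sol}) with $a=9/4$ and $a=1$.}

Inserting the best of these bounds on each time interval into (\ref{tail}), we get
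\[
-\ln10-\int_0^{0.4}\frac{1-e^{-\xi}}\xi\,d\xi+\frac3{\pi e}\ln\frac{103}3
\le\ln\tacc\le-\frac12\ln(3e).
\]
In dimensional units this gives
\begin{equation}\label{tacc}
0.24\,l/c_0<\tacc<0.351\,l/c_0 .
\end{equation}

\section{Limiting cases}

For $a=0$ the integrands in (\ref{sol}) do not depend on $m'$. In the overlap region
$p=r_-/4$ and $q=-r_+/4$, and
\[
t=e^{p+q}I_0(2\sqrt{pq}),\qquad x=2(p-q)t+e^{p+q}A(-p,-q),\qquad \rho=e^{-2(p+q)} .
\]
The first formula is the one found in \cite{ik}. The second gives $x$ directly, without
the hodograph potential used there. At $q=0$ it reduces to the boundary
$x=1-t+2t\ln t$ of Ref.~\cite{ik}.

In the core, for $a>0$, termwise integration of (\ref{AB}) gives
$\int B\,dm'=(4/a)\sinh(-\sigma/2)$. Then $e^\sigma=1-a\tau$ and $\rho=1$, as it must
be. The core disappears when $\theta=1$, that is, at $t_c=(e^a-1)/a$. Afterwards
$r_-=-r_+=\sigma\ge-a$ at the center, and the central density follows from
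\begin{equation}\label{center}
\frac{t}{1+at}=e^{\sigma/2}\int_0^1I_0\Big(\tfrac12\sqrt{\sigma^2-a^2\xi^2}\Big)d\xi,
\qquad \rho(0,t)=\frac{e^{-\sigma}}{1+at}.
\end{equation}
The limit $t\to\infty$ of (\ref{center}) determines the value $e^{-\sigma}/a$ of the
final spectrum at $u_\infty=0$.

At the other end of the spectrum, put $m_-=1$ and $m_+=1-\epsilon$ with
$\epsilon\to0$. To leading order, (\ref{sol}) on the curve $\tau=1/a$ gives
\[
\tfrac12\epsilon e^{\sigma/2}=1/a,\qquad 1-m=e^{-\sigma}/a,\qquad u_\infty=\sigma-1 .
\]
Hence $N(u)\sim e^{-u}/(ea)$. This agrees with (\ref{tail}), which gives
$\tacc=1/(ea)$ for the law (\ref{law}), and so provides an independent check of both
results.

\section{Conclusion}

The exact solution for an expanding plasma slab has been extended from constant
electron temperature to the cooling laws $T_e\propto(1+at)^{-2}$. For $a>0$ the ions
gain a finite energy and have the explicit spectrum (\ref{spec}). No decreasing
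temperature produces a shock, and under condition (\ref{freeze}) the tail of the final
spectrum is given by (\ref{tail}). For cooling by energy conservation we have no closed
formula. We have proved existence and uniqueness among rarefaction flows and, for
$\nu=1$, the bounds (\ref{Tb})--(\ref{tacc}). All these results assume a uniform
electron temperature and zero Debye radius. They describe the spectrum below the
cut-off imposed by the ion front, and they do not determine that cut-off.

\end{document}
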